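# A Quantum Walk approach to deep Born Machine Kolmogorov Arnold Networks, with matching lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Kolmogorov Arnold Networks (KANs) place trainable spline functions on their edges. Existing quantum versions either pass classical values between layers, as the Born machine model QuKAN does, or stay coherent at a cost exponential in the depth. In this work, we evaluate an entire spline KAN with one quantum walk. Each residual function is compiled, without pre-training, into a Born distribution over two-level systems. Together these form a Hamiltonian from which the output is read by phase estimation. For $L$ layers whose gain is at most $1+O(1/L)$, including residual networks on a fixed grid, error $\varepsilon$ costs $O(L/\varepsilon)$ queries, and the gate count is polylogarithmic in the width. We prove that this query count is optimal. For general $K$-Lipschitz splines on $G$ intervals, the cost grows by a factor $O(K\log G)$ per layer, and we construct networks on which every quantum algorithm pays this factor.

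## Introduction

KANs, introduced by Liu et al. [1], build their residual functions from B-splines. Werner et al. [2] encoded these functions in Quantum Circuit Born Machines (QCBMs), with a labelling register that weights pre-trained basis functions. Their QuKAN performs well in small simulations but has no error or cost guarantee. It also needs the classical value of each neuron in order to choose the next measurement. The single-qubit activations of Jiang et al. [3] are likewise measured layer by layer.

Coherent constructions can handle exponentially wide layers, but they pay for depth. The QKAN of Ivashkov et al. [4] calls the previous layer $O(d^2)$ times for edges of degree $d$, so its authors restrict it to constant depth. Nguyen et al. [5] find the same multiplicative growth for operator inputs. The coherent residual networks of Rattew et al. [6] have a polylogarithmic cost raised to the number of blocks. An approach through differential equation solvers [7] treats quadratic neural ODEs under additional constraints. A KAN can also be viewed as a repeatedly nested expectation. For that problem Sun, Wang and Blanchet [8], extending [9], obtain $O(\varepsilon^{-1}\log^{3L-2}(1/\varepsilon))$ samples at constant depth $L$.

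In this work, no layer is used as a subroutine of the next. The layers become levels of a single tree Hamiltonian, and the cost is governed by the norm of one vector. To our knowledge, this gives the first spline KAN algorithm whose cost can be polynomial in the depth and polylogarithmic in the width at the same time (Theorem 1 and Corollary 1). We then prove lower bounds for all quantum algorithms (Theorems 2 and 3).

Several ingredients are borrowed. Evaluating a formula through the low-energy behaviour of a tree goes back to the NAND-tree walk [10] and span programs [11], and transducers [12] compose algorithms in a related way. Our Hamiltonian is a linearization in the sense of [13]. The expansion of the edges is a Helffer–Sjöstrand formula [14], and our gain resembles the Arazy–Barton–Friedman condition for operator Lipschitz functions [15]. The logarithmic loss for Lipschitz functions of operators is studied in [16].

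## Methods

In this section, we fix the network and access model, encode the residual functions, and construct the Hamiltonian and its readout. Unless marked otherwise, implied constants are absolute.

### Quantum Circuit Born Machines

A QCBM [17] represents a distribution by the squared amplitudes of a prepared state. We label the edges entering neuron $j$ of layer $l$ by $n$-bit strings $e$. A prefix $i(e)$ of the label names the source neuron, so the width may be exponential in $n$. A QCBM controlled by $(l,j)$ prepares a state with Born distribution $p_l(e|j)$. The network is

$$
z^{(0)}=x,\qquad z^{(l)}_j=\sum_e p_l(e|j)\,\varphi_{l,j,e}\big(z^{(l-1)}_{i(e)}\big),\qquad F=z^{(L)}_0 . \tag{1}
$$

We assume that all activations lie in $[-1,1]$ on the given input. Uniform weights give the normalized layers of [4]. Including a spline index in $e$ gives the weighted sums $\sum_k|c_k|^2B_k$ intended in [2].

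The order of operations matters here. The readout written in [2] sums over all label outcomes. It is therefore a marginal of the position register, which a later unitary on the labels cannot change. We prepare the labels first and let them control everything else.

### KAN residual functions

On $[-1,1]$ we write each edge function as

$$
\varphi(z)=\beta+az+u(z),\qquad u(0)=0,\quad |u'|\le K,\quad \mathrm{Lip}(u')\le RK . \tag{2}
$$

The numbers $\beta,a,K$ depend on the edge. A common $R\ge2$ is fixed, and $\kappa_0\ge1$ bounds all $|\beta|$, $|a|$ and $K$. For a $K$-Lipschitz spline of fixed degree at least two on $G$ equal intervals, Markov's inequality on each interval gives $R=O(G)$. Adding a term $w\,\mathrm{SiLU}(z)$ increases $K$ by $O(|w|)$.

A *query* is one use, possibly controlled or inverted, of any of the following:

- the QCBM for $p_l(e|j)$;
- a block-encoding of $\mathrm{diag}(x)$, as in [4];
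- a reversible edge circuit that, given $(l,j,e,t)$, returns $\beta,a,u(t),u'(t)$ to a requested precision.

For a spline, the edge circuit needs only the few coefficients active at $t$ and at $0$.

With the constant $C_0$ of Lemma 1 below, let the *gain* $\lambda_l$ of layer $l$ be a known number satisfying

$$
\lambda_l\ \ge\ \max_j\sum_e p_l(e|j)\big(|a|+C_0K\log R\big)_{l,j,e}. \tag{3}
$$

We set $W_0=1$, $W_l=1+\lambda_lW_{l-1}$ and $W_*=\max_lW_l$. In particular, $W_L\le L+1$ if all gains are at most one.

### Quantum representation of the residual functions

An *atom* $m$ consists of real symmetric $2\times2$ matrices $A_m,B_m$ and a vector $b_m$. It defines

$$
\xi_m(z)=-(A_m+zB_m)^{-1}b_m,\qquad g_m(z)=\langle b_m,\xi_m(z)\rangle,\qquad \gamma_m(z)=\|B_m\xi_m(z)\|^2 .
$$

We use the following fixed dictionary. Here $|t|\le4$ and $0<s\le1$ are dyadic, $r^2=(z-t)^2+s^2$, and the nonzero $b_m$ are unit vectors.

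| $g_m$ | $A_m$ | $B_m$ | $b_m$ | $\gamma_m$ | $\lVert\xi_m\rVert^2-\gamma_m$ |
|---|---|---|---|---|---|
| $0$ | $I$ | $0$ | $0$ | $0$ | $0$ |
| $\pm1$ | $\mp I$ | $0$ | $(1,0)$ | $0$ | $1$ |
| $\pm z$ | $\pm\sigma_x$ | $\pm\mathrm{diag}(1,0)$ | $(0,1)$ | $1$ | $z^2$ |
| $\pm s/r^2$ | $s\sigma_x-t\sigma_z$ | $\sigma_z$ | $\sigma_xb=\mp b$ | $1/r^2$ | $0$ |
| $\pm(z-t)/r^2$ | $s\sigma_x-t\sigma_z$ | $\sigma_z$ | $\sigma_zb=\mp b$ | $1/r^2$ | $0$ |

The last two rows follow from $(A_m+zB_m)^2=r^2I$. In every row $B_m^3=B_m$ and $|g_m'|\le\gamma_m$.

**Lemma 1.** *There are constants $C_0,C_1\ge1$ with the following property. Put $\kappa=C_1\kappa_0$ and let $0<\eta\le1/2$. A circuit with $O(1)$ edge queries and $\mathrm{polylog}(\kappa_0R/\eta)$ gates prepares, for each edge, a Born distribution $q$ over atoms such that $\tilde\varphi=\kappa\sum_mq(m)g_m$ satisfies*

$$
|\tilde\varphi-\varphi|\le\eta\ \text{ on }[-1,1],\qquad \kappa\sum_mq(m)\gamma_m\le|a|+C_0K\log R\ \text{ on }\mathbb R . \tag{4}
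$$

*Proof.* Continue $u$ linearly beyond $\pm1$. Multiply it by a fixed piecewise polynomial $C^2$ cutoff that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. The result, still called $u$, has $|u|,|u'|=O(K)$ and $\mathrm{Lip}(u')=O(RK)$. Define

$$
D_s(t)=u'(t+s)-u'(t-s),\qquad u_\pm(t)=\tfrac12\big(u(t+1)\pm u(t-1)\big),
$$

$$
P_s(z)=\frac{s}{\pi(z^2+s^2)},\qquad Q_s(z)=\frac{z}{\pi(z^2+s^2)} .
$$

We claim that

$$
u=-\int_0^1P_s*D_s\,ds+P_1*u_++Q_1*u_- . \tag{5}
$$

At frequency $k$, the kernels $P_s$ and $Q_s$ have Fourier multipliers $e^{-s|k|}$ and $-i\,\mathrm{sgn}(k)e^{-s|k|}$. The three terms on the right therefore multiply $\hat u(k)$ by

$$
\int_0^12|k|\sin(s|k|)e^{-s|k|}ds=1-e^{-|k|}(\cos k+\sin|k|),\qquad e^{-|k|}\cos k,\qquad e^{-|k|}\sin|k| .
$$

These sum to one. Both sides of (5) are continuous, so the identity holds pointwise.

Equation (5) is a mixture of the last two types of atoms, with $|t|\le3$ and densities $O(K)$. Since $\|D_s\|_\infty=O(K\min(1,Rs))$ and $\int P_s=1$, the corresponding mixture of the $\gamma_m$ is at most

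$$
\int_0^1\|D_s\|_\infty\frac{ds}{s}+\|u_+\|_\infty+\|u_-\|_\infty=O(K\log R).
$$

We now discretize. Discarding $s<s_0$ changes (5) by $O(Ks_0)$. For $s\ge s_0$, both $D_s(t)P_s(z-t)$ and $|D_s(t)|P_s(z-t)/s$ are $O(KRs_0^{-3})$-Lipschitz in $(t,s)$, uniformly in $z$. The same bound covers the two remaining terms. Riemann sums of mesh $h\asymp s_0^4/R$ thus change the function and the mixture of the $\gamma_m$ by $O(Ks_0)$. Choose $s_0$ and $h$ to be powers of two, with $s_0$ a small multiple of $\eta/\kappa_0$.

The term $\beta$, the term $az$ and the three terms of (5) are now each a grid average of an atom times a coefficient $c=O(\kappa_0)$. Choose $C_1$ so that $8|c|\le\kappa$. Prepare a uniform superposition over the grid, a three-bit term index and an integer $0\le J<2^b$. Unused term indices have $c=0$.

Compute an integer $J_c\ge0$ that is at most $2^b\cdot8|c|/\kappa$ and within $O(1)$ of it. If $J<J_c$, write the name of the atom with the sign of $c$. Otherwise write the zero atom. This is the comparator method of [18]. Rounding down can only decrease the second sum in (4), and $b=O(\log(\kappa_0/\eta))$ makes its effect on $\tilde\varphi$ at most $\eta/2$. ∎

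Apply Lemma 1 to every edge with $\eta=\varepsilon/(2W_*)$, where $\varepsilon\le1$, and let $\tilde z$ denote the resulting activations. By (4) and $|g_m'|\le\gamma_m$, each $\tilde\varphi$ is $(|a|+C_0K\log R)$-Lipschitz on $\mathbb R$. The largest error in layer $l$ is therefore at most $\eta$ plus $\lambda_l$ times the largest error in layer $l-1$. Hence

$$
|\tilde z^{(l)}_j-z^{(l)}_j|\le\eta W_l\le\varepsilon/2,\qquad |\tilde z_j^{(l)}|\le2 . \tag{6}
$$

Running the two Born machines in sequence prepares $\sum_\omega c_\omega|\omega\rangle$. The label $\omega$ contains the edge, the atom and all auxiliary bits. With this notation,

$$
\tilde z^{(l)}_j=\kappa\sum_\omega|c_\omega|^2g_\omega\big(\tilde z^{(l-1)}_{i(\omega)}\big).
$$

### Full Quantum KAN

We attach a Hamiltonian with a root state $|\varnothing\rangle$ to every neuron. For an input neuron it is the $1\times1$ matrix $H_j^{(0)}=x_j$. In layer $l$ the space consists of a new root and, for every label $\omega$, a copy of $\mathbb C^2$ tensored with the space of layer $l-1$. We set

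$$
H^{(l)}_j=|\Phi\rangle\langle\varnothing|+|\varnothing\rangle\langle\Phi|+\bigoplus_\omega\Big(A_\omega\otimes|\varnothing\rangle\langle\varnothing|+B_\omega\otimes H^{(l-1)}_{i(\omega)}\Big), \tag{7}
$$

$$
|\Phi\rangle=\sqrt\kappa\sum_\omega c_\omega|\omega\rangle\otimes b_\omega\otimes|\varnothing\rangle .
$$

The weights and edge functions enter only through the Born machine amplitudes $c_\omega$.

**Lemma 2.** *Every neuron has a vector $\chi$ with*

$$
\langle\varnothing|\chi\rangle=1,\qquad H^{(l)}_j\chi=\tilde z^{(l)}_j|\varnothing\rangle,\qquad\|\chi\|^2\le5\kappa W_l .
$$

*Proof.* For $l=0$ take $\chi=|\varnothing\rangle$. For $l\ge1$, let $\chi_\omega$ and $z_\omega$ be the vector and the value of neuron $i(\omega)$ in layer $l-1$. Put $\xi_\omega=\xi_\omega(z_\omega)$ and

$$
\chi=|\varnothing\rangle+\sqrt\kappa\sum_\omega c_\omega|\omega\rangle\otimes\Big[\xi_\omega\otimes|\varnothing\rangle+B_\omega^2\xi_\omega\otimes(\chi_\omega-|\varnothing\rangle)\Big].
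$$

Because $B_\omega^3=B_\omega$, the operator $B_\omega\otimes H^{(l-1)}_{i(\omega)}$ maps the bracket to $z_\omega B_\omega\xi_\omega\otimes|\varnothing\rangle$. The operator $A_\omega\otimes|\varnothing\rangle\langle\varnothing|$ maps it to $A_\omega\xi_\omega\otimes|\varnothing\rangle$. Block $\omega$ of $H_j^{(l)}\chi$ is thus

$$
\sqrt\kappa\,c_\omega\big(b_\omega+(A_\omega+z_\omega B_\omega)\xi_\omega\big)\otimes|\varnothing\rangle=0 .
$$

The root component is $\langle\Phi|\chi\rangle=\kappa\sum_\omega|c_\omega|^2g_\omega(z_\omega)=\tilde z_j^{(l)}$. Finally, the last column of the table together with (3), (4) and (6) gives

$$
\|\chi\|^2=1+\kappa\sum_\omega|c_\omega|^2\Big(\|\xi_\omega\|^2-\gamma_\omega+\gamma_\omega\|\chi_\omega\|^2\Big)\le1+4\kappa+5\kappa\lambda_lW_{l-1}\le5\kappa W_l . \qquad∎
$$

**Lemma 3.** *The Hamiltonian $H=H_0^{(L)}$ has a block-encoding with normalization $O(\sqrt\kappa)$ that uses $O(1)$ queries and $L\cdot\mathrm{poly}(n,\log(L\kappa_0R/\eta))$ further one- and two-qubit gates.*

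*Proof.* A basis state is a path $\pi=((\omega_1,k_1),\dots,(\omega_d,k_d))$ with $0\le d\le L$, where $k_r$ indexes $\mathbb C^2$. We store it in $L$ slots and a depth counter, with unused slots set to zero. The path ends at a neuron $j(\pi)$ of layer $L-d$. Let $\sigma(\pi)=\prod_r(B_{\omega_r})_{k_rk_r}\in\{0,\pm1\}$. Unrolling (7) gives $H=\mathcal C+\mathcal C^\dagger+\mathcal A+\mathcal X$, where:

- for $d<L$, $\mathcal C|\pi\rangle=\sigma(\pi)\sqrt\kappa\sum_{\omega,k}c_\omega(b_\omega)_k|\pi,(\omega,k)\rangle$, with the amplitudes of neuron $j(\pi)$;
- for $d\ge1$, $\mathcal A$ applies $\sigma(\pi^-)A_{\omega_d}$ to the qubit $k_d$, where $\pi^-$ omits the last step;
- for $d=L$, $\mathcal X|\pi\rangle=\sigma(\pi)x_{j(\pi)}|\pi\rangle$.

Each operator vanishes at the other depths. Since the dictionary is fixed, $\sigma(\pi)$ is computed from the labels without queries. Swaps controlled by $d$ move the last used slot and the first free slot to work registers and back.

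To block-encode $\mathcal C/\sqrt\kappa$, run the two Born machines on the free slot, prepare $b_\omega$, apply the sign and increment $d$. Flag qubits remove the branches in which $d=L$, the free slot was not zero, $\sigma(\pi)=0$ or $b_\omega=0$. The inverse circuit block-encodes $\mathcal C^\dagger/\sqrt\kappa$.

The operator $\mathcal A$ is a combination of $I,\sigma_x,\sigma_z$ with bounded dyadic coefficients read from the label, so comparators block-encode it exactly. The operator $\mathcal X$ needs one input query. All four operators preserve the span of valid paths. A linear combination of block-encodings [19] now gives normalization $2\sqrt\kappa+O(1)$. ∎

### Readout

We use the following form of phase estimation on the qubitized quantum walk [20, 21]. Given a block-encoding of a Hermitian matrix with normalization $M$, it samples an eigenvalue from the spectral distribution of the initial state. With $O(M/\zeta)$ calls, it returns this eigenvalue within $\zeta$ with probability at least $15/16$.

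**Lemma 4.** *Suppose that $H\chi=f|\varnothing\rangle$, $\langle\varnothing|\chi\rangle=1$, $\|\chi\|^2\le w$ and $|f|\le2$. Given $w$ and a block-encoding of $H$ with normalization $M\ge1$, we can estimate $f$ within $\varepsilon\le1$, with probability at least $2/3$, using $O(Mw/\varepsilon)$ calls.*

*Proof.* Put $\rho^2=1/(400w)$ and $S=I-(1-\rho)|\varnothing\rangle\langle\varnothing|$. For a guess $\tau\in[-2,2]$ define

$$
H_\tau=S\big(H-\tau|\varnothing\rangle\langle\varnothing|\big)S,\qquad\chi'=|\varnothing\rangle+\rho(\chi-|\varnothing\rangle),\qquad\Delta=\rho^2(f-\tau).
$$

The matrix $H_\tau$ has a block-encoding with normalization $O(M)$. Since $S\chi'=\rho\chi$, we have $H_\tau\chi'=\Delta|\varnothing\rangle$. Moreover $\|\chi'\|^2\le1+1/400$.

Let $E$ be the random energy of $H_\tau$ in the state $|\varnothing\rangle$, and let $\Pi_E$ be the spectral projectors. If $\Delta\ne0$, then $|\varnothing\rangle$ lies in the range of $H_\tau$, so $E\neq0$. Also $\Pi_E\chi'=(\Delta/E)\Pi_E|\varnothing\rangle$ for $E\ne0$. Therefore

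$$
\mathbb E[\Delta/E]=\langle\varnothing|\chi'\rangle=1,\qquad\mathbb E[(\Delta/E)^2]\le\|\chi'\|^2\le1+\tfrac1{400}.
$$

By Chebyshev's inequality, $|\Delta/E-1|\le1/5$ with probability at least $15/16$, and then $|E-\Delta|\le|\Delta|/4$. If $\Delta=0$, then $\chi'$ lies in the kernel, and $E=0$ with probability at least $400/401$.

Suppose that $|f-\tau|\le r$, and obtain an estimate $\hat E$ to precision $\rho^2r/4$. This costs $O(Mw/r)$ calls. With probability at least $7/8$, the new guess $\tau+\hat E/\rho^2$ is within $r/2$ of $f$.

Start from $\tau=0$ and $r=2$, clip each guess to $[-2,2]$, and halve $r$ until $r\le\varepsilon$. In the $k$-th round from the end, take the median of $O(k)$ repetitions, so that the round fails with probability at most $2^{-k}/3$. The total cost is $\sum_kO(k2^{-k}Mw/\varepsilon)=O(Mw/\varepsilon)$. ∎

### Summary of the methods

Born machines select edges and atoms, and the atoms are assembled into one Hamiltonian. Its normalization does not depend on the depth. The depth affects the number of queries only through $\|\chi\|^2$, and no hidden activation is ever estimated.

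## Results

In this section, we bound the cost of inference and then show which parts of the bound are necessary. All algorithms are required to succeed with probability at least $2/3$.

### Cost of inference

**Theorem 1.** *For $0<\varepsilon\le1$, the output of the network (1) can be estimated within $\varepsilon$ using*

$$
O\big(\kappa_0^{3/2}\,W_L/\varepsilon\big)\ \text{queries},\qquad W_L=\sum_{k=0}^{L}\ \prod_{l=k+1}^{L}\lambda_l ,
$$

*and $L\cdot\mathrm{poly}(n,\log(L\kappa_0RW_*/\varepsilon))$ further gates per query.*

*Proof.* Compilation changes $F$ by at most $\varepsilon/2$, by (6). By Lemmas 2 and 3, Lemma 4 applies with $w=5\kappa W_L$ and $M=O(\sqrt\kappa)$. Run it with accuracy $\varepsilon/2$. ∎

**Corollary 1.** *Consider a residual KAN*

$$
z_j^{(l)}=z_j^{(l-1)}+\sum_ep_l(e|j)\Big[\beta_{l,j,e}+\frac1L\,u_{l,j,e}\big(z^{(l-1)}_{i(e)}\big)\Big], \tag{8}
$$

*with activations in $[-1,1]$ and with $|\beta|,K,R=O(1)$. Its output can be estimated with $O(L/\varepsilon)$ queries and $(L^2/\varepsilon)\,\mathrm{poly}(n,\log(L/\varepsilon))$ further gates.*

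*Proof.* Give probability $1/2$ to a skip edge with function $2z$, and double the other edge functions. This has the form (1) with $\kappa_0=O(1)$ and $\lambda_l=1+O(K\log R)/L$. Hence $W_*\le(L+1)R^{O(K)}=O(L)$. ∎

The same costs hold for every network with $\kappa_0=O(1)$ and gains $1+O(1/L)$, up to a polylogarithmic factor in $R$ in the gate count. By comparison, the layerwise construction of [4] is exponential in $L$ on (8) even for quadratic polynomial edges.

### Linear cost in the depth is optimal

**Theorem 2.** *For every $L$ and $0<\varepsilon\le1/10$, estimating the output of networks of the form (8) requires $\Omega(L/\varepsilon)$ queries in the worst case.*

*Proof.* Take $x=0$ and one neuron per layer, with $N$ equally weighted incoming edges, $u=0$ and unknown biases $\pm1$. Each query can be simulated with $O(1)$ queries to these $LN$ signs, and $F$ is their sum divided by $N$.

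Nayak and Wu [22] show that distinguishing Hamming weight $m/2$ from $m/2+\Delta$ in $m$ bits takes $\Omega(m/\Delta)$ queries. Take $m=LN$ and $\Delta=\lceil2\varepsilon N\rceil$. The two cases give $F=0$ and $F\ge4\varepsilon$, so an estimate within $\varepsilon$ distinguishes them.

To meet the assumption on the activations, first permute the signs at random. For large $N$, each activation then has mean in $[0,1/2]$ and variance at most $L/N$. All activations lie in $[-1,1]$ except with probability at most $4L^2/N$, which tends to zero. ∎

### The spline grid has an effect

The gain (3) exceeds the Lipschitz constant by a factor of order $\log G$. We now show that this factor can be unavoidable in every layer.

**Theorem 3.** *There is a constant $c>0$ such that, for all $G\ge512$, $L\ge1$ and $0<\varepsilon\le1/36$, some fixed network with inputs $\pm1$ requires*

$$
\Omega\big((cK\log G)^{L-1}/\varepsilon\big)
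$$

*input queries. Its first layer has edge function $z/2$. Its other edges are quadratic splines on $G$ equal intervals, with Lipschitz constant and sup norm at most $K=\Theta(G/\log G)$.*

For these networks Theorem 1 gives $O(K^{3/2}(CK\log G)^{L-1}/\varepsilon)$ with an absolute constant $C$. The growth per layer is therefore $\Theta(K\log G)$.

We use the adversary bound [23] in the following form. Let $X_i$ be the diagonal matrix holding the $i$-th input sign. If a nonzero Hermitian matrix $\Gamma$ connects only inputs with different answers to a decision problem, that problem needs $\Omega(\|\Gamma\|/\max_i\|[X_i,\Gamma]\|)$ queries. The commutator is the usual filtered matrix up to a unitary and a factor of two.

The first step is a commutator estimate of the kind studied in [16]. For $v\in\{0,1\}^\nu$ put

$$
t_v=\sum_{k=1}^\nu4^{-k}v_k,\qquad y_v=\sum_{k=1}^\nu(-4)^{-k}v_k,\qquad T=\mathrm{diag}(t_v),\qquad Y=\mathrm{diag}(y_v).
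$$

Then $t_v\in[0,1/3]$. If $v$ and $v'$ first differ at position $k$, summing the geometric tails gives

$$
|t_v-t_{v'}|\ge\tfrac23\,4^{-k},\qquad\tfrac12\le(-1)^k\frac{y_v-y_{v'}}{t_v-t_{v'}}\le2 . \tag{9}
$$

**Lemma 5.** *There is a Hermitian $\Lambda$ with $\|\Lambda\|\le2\cdot4^\nu$, $\|[T,\Lambda]\|\le2$ and $\langle+|i[Y,\Lambda]|+\rangle\ge\nu/2$, where $|+\rangle$ is the uniform superposition.*

*Proof.* Let

$$
\Theta_k=I^{\otimes(k-1)}\otimes\sigma_x\otimes\Big(\frac{I+\sigma_x}2\Big)^{\otimes(\nu-k)},\qquad\Theta=\sum_{k=1}^\nu(-1)^k\Theta_k .
$$

The matrix $\Theta_k$ is nonnegative, has row sums one, and connects only strings that first differ at $k$. Consider a product eigenvector of the $\sigma_x$ whose last minus sign is at position $j$, with $j=0$ if there is none. On it, $\Theta_k$ equals $0$ for $k<j$, $-1$ for $k=j$ and $1$ for $k>j$. The alternating sum has modulus at most two, so $\|\Theta\|\le2$.

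Set $\Lambda_{vv}=0$ and $\Lambda_{vv'}=\Theta_{vv'}/(i(t_v-t_{v'}))$. Then $\Lambda$ is Hermitian and $i[T,\Lambda]=\Theta$. By (9), each $k$ contributes at least $1/2$ to $\langle+|i[Y,\Lambda]|+\rangle$. The absolute row sums of $\Lambda$ are at most $\frac32\sum_k4^k\le2\cdot4^\nu$. ∎

We also need Schoenberg's quadratic spline $\mathcal Sg=\sum_kg(\tau_k)B_k$, where the uniform B-splines $B_k$ have mesh $h$ and centres $\tau_k$ [24]. Its value at $z$ is a convex combination of values of $g$ within $3h/2$ of $z$. Its derivative is a convex combination of difference quotients of $g$.

*Proof of Theorem 3.* Put $\nu=\lfloor\log_4(G/108)\rfloor$ and $K=72\cdot4^\nu/\nu$. We build a tree network one layer at a time.

A *stage* consists of a set $\mathcal D$ of input strings, an edge output $f$ viewed as a diagonal matrix on $\mathbb C^{\mathcal D}$, and a Hermitian $\Gamma$ with

$$
\|\Gamma\|\le1,\qquad\|[f,\Gamma]\|=1,\qquad\max_i\|[X_i,\Gamma]\|\le\delta .
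$$

The first stage is $\mathcal D=\{\pm1\}$, $f=x/2$, $\Gamma=\sigma_x$ and $\delta=2$.

*The neuron.* After replacing $\Gamma$ by $-\Gamma$ if necessary, there is a unit vector $\psi$ with $\langle\psi|i[\Gamma,f]|\psi\rangle=1$. Let $\mu(t)=\langle\psi|e^{it\Gamma}fe^{-it\Gamma}|\psi\rangle$, and subtract a constant from $f$ so that $\mu(0)=0$. We have $\mu'(0)=1$, $|\mu'|\le1$ and $|\mu''|\le2$. Hence $1/3\le\mu'\le1$ on $[0,1/3]$.

The next neuron $z$ averages $f$ over $N$ disjoint copies of the stage. Put $U_t=(e^{-it\Gamma})^{\otimes N}$. By the law of large numbers, measuring $z$ in the state $U_t\psi^{\otimes N}$ gives a value that concentrates at $\mu(t)$ as $N\to\infty$.

*The next edge.* By (9), the points $z_v=\mu(t_v)\in[0,1/3]$ are separated by at least $\Delta=\frac29\,4^{-\nu}$, and $|y_v-y_{v'}|\le6|z_v-z_{v'}|$. Let $g$ equal $y_v$ within $\Delta/4$ of $z_v$. Interpolate linearly between these intervals and extend by constants. Then $g$ is $12$-Lipschitz. Since $h=2/G\le\Delta/12$, the spline $u=\mathcal Sg$ is $12$-Lipschitz and equals $y_v$ within $\Delta/8$ of $z_v$.

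Let $\Pi_v$ project onto the strings of $\mathcal D^N$ with $|z-z_v|\le\Delta/8$, and let $\mathcal D'$ be the union of these disjoint sets. Define

$$
V=\sum_v\langle v|\otimes\Pi_vU_{t_v},\qquad\Gamma_1=V(\Lambda\otimes I)V^\dagger .
$$

As $VV^\dagger=\sum_v\Pi_v$, the matrix $\Gamma_1$ is supported on $\mathbb C^{\mathcal D'}$ and has norm at most $2\cdot4^\nu$.

*The output commutator.* From $u(z)V=V(Y\otimes I)$ we get $[u(z),\Gamma_1]=V([Y,\Lambda]\otimes I)V^\dagger$. For $\Psi=|+\rangle\otimes\psi^{\otimes N}$, concentration gives $\|V^\dagger V\Psi-\Psi\|\to0$. Testing on $V\Psi$ and using Lemma 5 shows that $\|[u(z),\Gamma_1]\|\ge\nu/3$ for large $N$.

*The input commutators.* Each $X_i$ commutes with every $\Pi_v$. Hence $X_iV=V\hat X_i$, where

$$
\hat X_i=\sum_v|v\rangle\langle v|\otimes U_{t_v}^\dagger X_iU_{t_v}=\sum_{k\ge0}\frac{T^k\otimes\mathrm{ad}_{i\Gamma}^k(X_i)}{k!}
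$$

and $\Gamma$ acts on the copy containing input $i$. For $k\ge1$ we have $\|[T^k,\Lambda]\|\le2k\,3^{1-k}$ and $\|\mathrm{ad}^k_{i\Gamma}(X_i)\|\le2^{k-1}\delta$. Therefore

$$
\|[X_i,\Gamma_1]\|\le\|[\hat X_i,\Lambda\otimes I]\|\le2e^{2/3}\delta\le4\delta .
$$

*The next stage.* Multiply $\Gamma_1$ by a factor at most one so that $\|[u(z),\Gamma_1]\|=\nu/3$. Then

$$
f'=\frac K{12}\,u(z),\qquad\Gamma'=\frac{\Gamma_1}{2\cdot4^\nu},\qquad\delta'=2\cdot4^{-\nu}\delta=\frac{144}{K\nu}\,\delta
$$

form a stage on $\mathcal D'$. The new edge is $K$-Lipschitz. Its oscillation is at most $K/36$, so it is bounded by $K$ after the centring above. All activations on $\mathcal D'$ lie in $[-1,1]$. After $L-1$ such steps, $\delta=2(144/(K\nu))^{L-1}$.

*The output.* Let $F$ average $N$ copies of the last stage and put $t=12\varepsilon\le1/3$, so that $\mu(t)\ge4\varepsilon$. Let $\Pi$ and $\Pi'$ project onto the strings with $F$ within $\varepsilon/2$ of $0$ and of $\mu(t)$, respectively. An estimate within $\varepsilon$ distinguishes these two sets.

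The matrix $\Gamma_*=\Pi'U_t\Pi+\Pi U_t^\dagger\Pi'$ has norm at least $1/2$ for large $N$, and $\|[X_i,\Gamma_*]\|\le\|[X_i,U_t]\|\le t\delta$. The adversary bound gives $\Omega(1/(\varepsilon\delta))$, that is,

$$
\Omega\big((K\nu/144)^{L-1}/\varepsilon\big)\ \text{queries}. \qquad∎ \tag{10}
$$

**Corollary 2.** *Consider networks (1) with inputs $\pm1$, accessed as bits, whose edges are arbitrary $1$-Lipschitz maps of $[-1,1]$ to itself, accessed by evaluation. For fixed $L$, the worst-case query complexity as $\varepsilon\to0$ is*

$$
\Theta_L\big(\varepsilon^{-1}\log^{L-1}(1/\varepsilon)\big).
$$

*If the depth is unrestricted, it is $\Omega(\varepsilon^{-1-c'})$ for an absolute constant $c'>0$.*

*Proof.* For the upper bound, compute the first-layer edge values from the input bits and treat them as biases, so that $\lambda_1=0$. Extend the other edges by constants and replace them by their Schoenberg splines of mesh $h\asymp\varepsilon/L$, with $h\le\varepsilon/(3L)$. This preserves ranges and Lipschitz constants and changes $F$ by at most $\varepsilon/2$. Theorem 1 applies with $\kappa_0=O(1)$ and $\lambda_l=O(\log(L/\varepsilon))$.

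For the lower bound, take the network of Theorem 3 and replace each edge of layer $l\ge2$ by $K^{1-l}\varphi(K^{l-2}z)$. These edges are $1$-Lipschitz and bounded by one, and the output is divided by $K^{L-1}$. By (10), accuracy $\varepsilon$ needs $\Omega((\nu/144)^{L-1}/\varepsilon)$ queries whenever $K^{L-1}\le1/(36\varepsilon)$. For fixed $L\ge2$, this allows $\nu=\Theta_L(\log(1/\varepsilon))$. For unrestricted depth, fix $\nu=288$ and take $L$ as large as allowed, which gives $c'=1/\log_2K$. ∎

### Summary of the results

| Networks | Upper bound | Worst-case lower bound |
|---|---|---|
| Residual KANs (8), fixed grid | $O(L/\varepsilon)$ | $\Omega(L/\varepsilon)$ |
| Spline KANs of Theorem 3 | $O(K^{3/2}(CK\log G)^{L-1}/\varepsilon)$ | $\Omega((cK\log G)^{L-1}/\varepsilon)$ |
| $1$-Lipschitz edges, fixed $L$ | $O_L(\varepsilon^{-1}\log^{L-1}(1/\varepsilon))$ | the same order |

The last row lowers the exponent $3L-2$ of [8] to the optimal value $L-1$ for bounded values and constant success probability. The result of [8] also covers square-integrable data and root-mean-square error, which we do not treat.

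## Discussion

The Born machine representation proposed in [2] extends to a KAN that is coherent across all its layers, needs no pre-training and has a proven error bound. The exponential cost of earlier coherent constructions has two sources. One is the recursive use of a layer inside the next, which the tree Hamiltonian removes. The other is the product of the gains, which cannot be removed in general. Bounding the Lipschitz constants by one is not enough, as Corollary 2 shows, whereas bounding the gains by one is.

The results concern inference of a scalar output on a fault-tolerant device, and we make no claim about training or noise. The gate count is polylogarithmic in the width only when the three query circuits are themselves small. Narrow networks with classical inputs remain cheap to evaluate classically. An unnormalized sum over $N$ edges must first be written in the form (1), which multiplies its edge functions by $N$ and enters the gains. It remains open whether the constants $c$ and $C$ can be matched, and what the exact exponent of $1/\varepsilon$ is for Lipschitz networks of unrestricted depth.

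## Data availability

This work is theoretical. No data were generated and no simulations were run.
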